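# Identities of the pre-Lie algebras associated to operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pre-Lie algebra associated to the commutative operad with $d$ colors is an algebra of vector fields in dimension $d$. We prove that its identities have no finite basis when $d\geq4$, and give an explicit infinite family of identities responsible for this. The same holds for the covariant derivative of every connection on a manifold of dimension at least $4$, even if torsion and curvature are added as operations. We also prove that finitely many identities valid in dimension $5$ always define a variety of exponential growth. Consequently, the operad of any finite-dimensional, non-nilpotent algebra gives, with enough colors, a pre-Lie algebra with no finite basis of identities.

## Introduction

Foissy [F] associates to an operad $\mathbf P$ and a finite-dimensional space of colors $V$ a pre-Lie algebra $\mathfrak g_{\mathbf P}(V)$. Its enveloping algebra, the dual bialgebra and the monoid of formal endomorphisms of the free $\mathbf P$-algebra are all built from its product. The first example is $\mathbf P=\mathbf{Com}$, which gives the Faà di Bruno bialgebras. If $\dim V=d$, then $\mathfrak g_{\mathbf{Com}}(V)$ has the same identities as the algebra $W_d$ of polynomial vector fields, with the product
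$$a\bullet b=\sum_{i=1}^d b_i\,\partial_i a .$$

The pre-Lie identity is the only law common to all dimensions [CL, KU]. In a fixed dimension there are others. Those in one variable are the linear relations between the elementary differentials which index B-series. One would like to know these laws: *can the algebra of vector fields in dimension $d$ be described by finitely many axioms?*

For $d=1$ it can. The algebra $W_1$ generates the variety of Novikov algebras [DL, MU], and all subvarieties of the latter are finitely based [DIU]. For general $d$, Dzhumadil'daev [D] found a standard identity of degree $2d+1$. Kozybaev and Umirbaev [KU] described the operator identities coming from Jacobian matrices, and found further identities. To our knowledge, the finite basis question was open for every $d\geq2$. The classical theorems suggest a positive answer: in characteristic zero, associative algebras [K] and finite-dimensional Lie algebras [I] are finitely based.

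We show that the answer is negative from dimension $4$ on, and that this is the typical behavior of the pre-Lie algebras associated to operads of finite-dimensional algebras.

1. If $d\geq4$, then $W_d$ has no finite basis of identities. New identities appear in every interval of $(d+1)(d+2)/2$ consecutive degrees greater than $1$ (theorem 8 and corollary 9).
2. For every connection on a manifold of dimension $d\geq4$, the product $a\bullet b=\nabla_ba$ has no finite basis of identities. This remains true after adding any tensor operations of arity at least $2$ (corollary 10). It applies, for example, to Riemannian manifolds and to the post-Lie algebras of Lie groups [ML].
3. Every finitely based variety containing $W_5$ has exponential growth, already on one generator (theorem 12). So finitely many identities of $W_5$ never imply all the relations between elementary differentials in dimension $D$, however large $D$ is.
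4. If $\mathbf P$ is the operad of a finite-dimensional, non-nilpotent algebra $C$, and $\dim V\geq\dim C+5$, then $\mathfrak g_{\mathbf P}(V)$ is not finitely based (theorem 14).

The cases $d=2,3$ are not settled here. Our results concern the product $\bullet$, and not the Lie bracket alone; for the latter, see [R, DMS].

The closest earlier result is that of Ismailov and Umirbaev [IU], who constructed a finite-dimensional pre-Lie algebra with no finite basis of identities. This property does not pass to larger algebras, so their example does not decide the question for $W_d$. We owe to L'vov [L] the idea that long words in multiplication operators may be out of reach of substitutions. The alternating sums of section 2.1 adapt the classical identity of algebraicity of matrices.

The text has four chapters. The first one contains reminders. In the second, we glue two algebras of dimension $d$ inside one of dimension $d+1$, and use the order of a pole to bound what identities of low degree can detect. The third chapter deals with growth and with general operads. The last one is a summary.

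## Notations

- $\mathbb K$ is a field of characteristic zero. When manifolds are considered, $\mathbb K=\mathbb R$ and everything is smooth.
- Unless otherwise stated, an *algebra* is a vector space with a bilinear product $\bullet$. We put $L_a(b)=a\bullet b$.
- An algebra is *pre-Lie* if $(a\bullet b)\bullet c-a\bullet(b\bullet c)$ is symmetric in $b,c$.
- $F_{\mathbf P}(V)$ is the free $\mathbf P$-algebra on $V$.

## 1. Reminders on identities and vector fields

### 1.1 Varieties

An *identity* of an algebra is a non-associative polynomial which vanishes on it. A polynomial $f$ is a *consequence* of a set $S$ if every algebra satisfying $S$ satisfies $f$. An algebra, or a variety, is *finitely based* if its identities are consequences of finitely many of them. For a pre-Lie algebra $\mathfrak g$, this means that the image of $\mathbf{PreLie}$ in the endomorphism operad of $\mathfrak g$ is finitely presented.

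In characteristic zero, an identity of degree $\leq n$ is equivalent to finitely many multilinear identities of degree $\leq n$. Identities pass to subalgebras, quotients and scalar extensions.

For a variety $\mathcal V$, let $\gamma_{\mathcal V}(n)$ be the dimension of the span of the monomials of degree $\leq n$ in its free algebra on one generator. We say that $\mathcal V$ has *exponential growth* if $\limsup\gamma_{\mathcal V}(n)^{1/n}>1$, and *subexponential growth* otherwise.

### 1.2 The pre-Lie algebra of an operad

The pre-Lie algebra denoted by $coinv(\mathbf P\otimes\mathbf C_V)$ in [F] is
$$\mathfrak g_{\mathbf P}(V)=\operatorname{Hom}(V,F_{\mathbf P}(V)),\qquad f\bullet g=D_g\circ f,$$
where $D_g$ is the derivation of $F_{\mathbf P}(V)$ extending $g$.

**Example.** If $\dim V=d$, then $\mathfrak g_{\mathbf{Com}}(V)$ is the subalgebra of $W_d=\mathbb K[x_1,\dots,x_d]^d$ formed by the fields vanishing at the origin.

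### 1.3 Connections

Let $M$ be a manifold of dimension $d$ with a connection $\nabla$. We give $\operatorname{Vect}(M)$ the product $a\bullet b=\nabla_ba$. In a chart,
$$a\bullet b=\sum_i b_i(\partial_ia+\Gamma_ia).$$
Let $f$ be homogeneous of degree $n$. The components of its value are universal polynomials in the jets of the arguments and of the $\Gamma_i$. By induction on $n$, each of their monomials has $n$ factors coming from the arguments, and satisfies
$$(\text{number of derivatives})+(\text{number of factors coming from }\Gamma)=n-1. \tag{1}$$
Putting $\Gamma=0$ gives the *flat formula* for $f$.

**Lemma 1.**

1. *Let $\mathcal O$ be a commutative $\mathbb K$-algebra with commuting derivations $\partial_1,\dots,\partial_d$. Then $\mathcal O^d$, with $a\bullet b=\sum b_i\partial_ia$, satisfies the identities of $W_d$.*
2. *If $\dim V=d$, then $\mathfrak g_{\mathbf{Com}}(V)$ and $W_d$ have the same identities.*
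3. *Add to $(\operatorname{Vect}(M),\bullet)$ any family of $C^\infty(M)$-multilinear operations of arities $\geq2$. Let $f$ be a multilinear identity of this structure, and let $f_0$ be the sum of its terms involving only $\bullet$. Then $f_0$ is an identity of $W_d$.*

**Proof.** Polynomial fields have arbitrary finite jets at a point. So a multilinear polynomial is an identity of $W_d$ if, and only if, its flat formula is zero. This gives the first point. The second follows too, since fields vanishing at the origin have arbitrary finite jets at any other point.

For the third point, let $n$ be the degree of $f$. As the jets of the arguments at a point are arbitrary, the terms in which exactly $n-1$ derivatives fall on the arguments add up to zero. A monomial containing an added operation has at most $n-2$ products $\bullet$, so it gives no such term. By (1), these terms form the flat formula for $f_0$. $\square$

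**Lemma 2.** *The varieties generated by $W_d$ and by $(\operatorname{Vect}(M),\bullet)$ have subexponential growth.*

**Proof.** Give weight $k+1$ to each $k$-th derivative of a component of $a$ or of $\Gamma$. By (1), a monomial of degree $n$ in $a$ is given by $d$ universal polynomials of weight $2n-1$. The number $v_k$ of variables of weight $k$ is bounded by a polynomial in $k$. So the series $\prod_k(1-\tau^k)^{-v_k}$, which counts commutative monomials by weight, converges for $0<\tau<1$. $\square$

## 2. An infinite family of identities

In this chapter, $d\geq4$.

### 2.1 Definition

We use the recursion of Oudom and Guin [OG], which makes sense in any algebra: $\lfloor z\rfloor=z$, and
$$\lfloor z;v_1,\dots,v_k\rfloor=\lfloor z;v_1,\dots,v_{k-1}\rfloor\bullet v_k-\sum_{i<k}\lfloor z;v_1,\dots,v_i\bullet v_k,\dots,v_{k-1}\rfloor .$$
For vector fields this is the $k$-th covariant derivative of $z$. In particular, it is linear over functions in each $v_i$.

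**Definition 3.** *Take variables $a,x,y,z$ and $u_3,\dots,u_{d-2}$ (there is no $u_i$ if $d=4$), and put $L=L_a$. For $n\geq1$, let*
$$\Phi_n(k_0,\dots,k_d)=L^{k_0}\big\lfloor z;\ L^{n+k_1}(x\bullet L^{k_{d-1}}x),\ L^{k_2}(y\bullet L^{k_d}y),\ L^{k_3}u_3,\dots,L^{k_{d-2}}u_{d-2}\big\rfloor,$$
$$f_n=\sum_\sigma\operatorname{sgn}(\sigma)\,\Phi_n(\sigma(0),\dots,\sigma(d)),$$
*where $\sigma$ runs over the permutations of $\{0,\dots,d\}$.*

The polynomial $f_n$ is homogeneous of degree $n+(d+1)(d+2)/2$.

**Proposition 4.** *Each $f_n$ is an identity of $W_d$, and of $\operatorname{Vect}(M)$ for every connection in dimension $d$.*

**Proof.** The operators $L_a,L_x,L_y$ are linear over functions. In $\Phi_n$, replace the $d+1$ operators $L^{k_i}$ by arbitrary fields of endomorphisms $P_i$. The result is multilinear over functions in $P_0,\dots,P_d$. So $f_n$ is the value on $1,L,\dots,L^d$ of a map which is alternating and multilinear over functions. It vanishes by the Cayley–Hamilton theorem. $\square$

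### 2.2 An algebra of Laurent polynomials

We put
$$R=\mathbb K[s_1^{\pm1},\dots,s_d^{\pm1}],\qquad \Lambda=\mathbb K[s_1,s_2,s_3^{\pm1},\dots,s_d^{\pm1}],\qquad \Lambda_1=\Lambda[s_1^{-1}],\qquad\Lambda_2=\Lambda[s_2^{-1}].$$
These rings are stable under $D=\sum_i\partial/\partial s_i$. We take further variables $w_i$, with $Dw_i=0$.

**Definition 5.** *Let*
$$Z=(\Lambda\,w_1w_2\oplus\Lambda_1\,w_2\oplus\Lambda_2\,w_1\oplus R)[w_3,\dots,w_{d-2}],$$
$$B=\mathbb Ka\oplus\Lambda_1e_1\oplus\Lambda_2e_2\oplus\bigoplus_{i=3}^d\Lambda e_i\oplus Z.$$
*The product of $B$ is given, for $1\leq i\leq d$ and $z\in Z$, by*
$$\begin{aligned}
a\bullet fe_i&=s_i^{-1}f\,e_i,& fe_i\bullet a&=D(f)\,e_i,\\
fe_{d-1}\bullet ge_{d-1}&=s_{d-1}^{-1}fg\,e_1,& fe_d\bullet ge_d&=s_d^{-1}fg\,e_2,\\
z\bullet a&=D(z),& z\bullet fe_i&=s_i^{-1}f\,\frac{\partial z}{\partial w_i}.
\end{aligned}$$
*All other products of summands are zero.*

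As $d\geq4$, both $s_{d-1}$ and $s_d$ are units of $\Lambda$, and all these products belong to $B$. Removing the summand $\Lambda e_d$, or the summand $\Lambda e_{d-1}$, gives subalgebras $B'$ and $B''$.

**Lemma 6.** *The algebras $B'$ and $B''$ satisfy the identities of $W_d$. The algebra $B$ satisfies those of $W_{d+1}$, so it is pre-Lie.*

**Proof.** Let $I$ be the set of indices $i$ such that $e_i$ occurs in the algebra considered. We realize this algebra with $1+|I|$ coordinates, taking for $a$ the velocity of a family of straight lines.

Let $\mathcal O=R[w_i: i\in I]$, and let $\mathcal E$ be the free $\mathcal O$-module with basis $\varepsilon_0$ and $\varepsilon_i$, $i\in I$. Derivations act on $\mathcal E$ componentwise. For indices in $I$, put
$$q_i=w_i\varepsilon_i\ \ (i\leq d-2),\qquad q_{d-1}=w_{d-1}\varepsilon_{d-1}+\tfrac12w_{d-1}^2\varepsilon_1,\qquad q_d=w_d\varepsilon_d+\tfrac12w_d^2\varepsilon_2,$$
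$$\rho=s_1\varepsilon_0+\sum_{i\in I}s_iq_i,\qquad a=D\rho=\varepsilon_0+\sum_{i\in I}q_i,\qquad e_i=s_i^{-1}\frac{\partial\rho}{\partial w_i}=\frac{\partial q_i}{\partial w_i}.$$
The vectors $a$ and $e_i$ form a basis of $\mathcal E$. Let $\Theta$ be the $\mathcal O$-module of derivations spanned by $D$ and the $\partial/\partial w_i$. It is closed under commutators, and $\theta\mapsto\theta(\rho)$ is an isomorphism from $\Theta$ to $\mathcal E$. Denote its inverse by $v\mapsto\theta_v$.

The derivations $\partial_j=\theta_{\varepsilon_j}$ commute, because their commutators belong to $\Theta$ and kill $\rho$. By lemma 1, the product
$$u\bullet v=\sum_jv_j\partial_ju=\theta_v(u)$$
on $\mathcal E$ satisfies the identities of $W_{1+|I|}$. Moreover,
$$\theta_a=D,\qquad\theta_{e_i}=s_i^{-1}\,\partial/\partial w_i. \tag{2}$$
Hence the products of $a$ and the $fe_i$, $f\in R$, are those of definition 5.

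It remains to add $Z$ without adding a coordinate. Let $G\subseteq\mathcal E$ be the subalgebra of vectors $g$ whose component $g_0$ belongs to $\mathbb K$. Extending scalars by an element $\eta$ with $\eta^2=0$, we obtain the algebra $G\oplus\eta\mathcal E$. For $g\in G$ and $v\in\mathcal E$,
$$(v\bullet g)_0=\theta_g(v_0),\qquad(g\bullet v)_0=0.$$
So the elements $\eta v$ with $v_0=0$ form an ideal. The quotient is $G\oplus\mathcal O$, with $z\bullet g=\theta_g(z)$ and $g\bullet z=z\bullet z'=0$ for $z,z'\in\mathcal O$. By (2), it contains the required algebra. $\square$

### 2.3 The main theorem

For $n\geq1$, we put
$$M_n=\{f\in R\mid(s_1-s_2)^nf\in\Lambda_1+\Lambda_2\},\qquad J_n=M_n[w_3,\dots,w_{d-2}]\subseteq Z.$$
The space $M_n$ is a $\Lambda$-module. It is stable under $D$, because $D(s_1-s_2)=0$. As the elements of $J_n$ do not depend on $w_1,w_2$, it follows that $J_n$ is an ideal of $B$.

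**Proposition 7.** *The algebra $B/J_n$ satisfies all the identities of $W_d$ of degree $\leq n$.*

**Proof.** The algebra $B$ is $\mathbb N^2$-graded as follows, the variables $w_3,\dots,w_{d-2}$ having degree zero.

| Degree | Summands |
|---|---|
| $(0,0)$ | $\mathbb Ka$, $\ \Lambda e_i$ for $3\leq i\leq d-2$, $\ \Lambda w_1w_2$ |
| $(1,0)$ | $\Lambda e_{d-1}$ |
| $(0,1)$ | $\Lambda e_d$ |
| $(2,0)$ | $\Lambda_1e_1$, $\ \Lambda_1w_2$ |
| $(0,2)$ | $\Lambda_2e_2$, $\ \Lambda_2w_1$ |
| $(2,2)$ | $R$ |

Let $f$ be a multilinear identity of $W_d$ of degree $\leq n$. We evaluate it on homogeneous elements of $B$. If no argument has degree $(0,1)$, or none has degree $(1,0)$, the evaluation takes place in $B'$ or $B''$. It gives zero by lemma 6.

Assume now that both degrees occur and that the value is not zero. The total degree is then $(2,2)$. Hence no argument has a component of its degree equal to $2$. By the table, *all the arguments have their coefficients in $\Lambda$*.

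Put
$$R_k=\sum_{i,j\geq0,\ i+j\leq k}\Lambda\,s_1^{-i}s_2^{-j}.$$
Then $R_kR_l\subseteq R_{k+l}$, $D(R_k)\subseteq R_{k+1}$, and every $s_i^{-1}$ belongs to $R_1$. So the product in $B$ of elements with coefficients in $R_k$ and $R_l$ has coefficients in $R_{k+l+1}$. The value of $f$ therefore lies in $R_{n-1}[w_3,\dots,w_{d-2}]$.

Finally, if $i+j\leq n$, each monomial of $(s_1-s_2)^n$ is divisible by $s_1^i$ or by $s_2^j$. So $R_{n-1}\subseteq M_n$, and the value of $f$ belongs to $J_n$. $\square$

**Theorem 8.** *Let $d\geq4$ and $n\geq1$. The identity $f_n$ is not a consequence of the identities of $W_d$ of degree $\leq n$.*

**Proof.** By proposition 7, it is enough to show that $B/J_n$ does not satisfy $f_n$. We evaluate $f_n$ in $B$ at $a$ and
$$x=e_{d-1},\qquad y=e_d,\qquad u_i=e_i,\qquad z=w_1\cdots w_{d-2}.$$
Put $\lambda_0=0$ and $\lambda_i=s_i^{-1}$ for $i\geq1$. The operator $L$ acts by $\lambda_i$ on the multiples of $e_i$, and by $\lambda_0$ on $Z$. Products of multiples of $e_1,\dots,e_{d-2}$ vanish, so
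$$\lfloor z;g_1e_1,\dots,g_{d-2}e_{d-2}\rfloor=\prod_{i=1}^{d-2}\lambda_ig_i.$$
With the convention $0^0=1$, we obtain
$$\Phi_n(k_0,\dots,k_d)=\lambda_1^n\,(\lambda_1\cdots\lambda_d)\,\lambda_0^{k_0}\cdots\lambda_d^{k_d}.$$
By Vandermonde's formula, the value of $f_n$ is
$$v=\lambda_1^n(\lambda_1\cdots\lambda_d)\prod_{0\leq i<j\leq d}(\lambda_j-\lambda_i)=\frac{\prod_{1\leq i<j\leq d}(s_i-s_j)}{s_1^n\,(s_1\cdots s_d)^{d+1}}.$$
Hence
$$(s_1-s_2)^nv=\frac{(s_1-s_2)^{n+1}\,h}{s_1^{n+d+1}s_2^{d+1}},$$
where $h\in\Lambda$ and $h_0=h|_{s_1=s_2=0}$ is not zero. As a Laurent polynomial in $s_1,s_2$, this element has coefficient $h_0$ at $s_1^{-d}s_2^{-d-1}$. No element of $\Lambda_1+\Lambda_2$ has a term in which both exponents are negative. So $v\notin J_n$. $\square$

**Corollary 9.** *If $\dim V=d\geq4$, then $W_d$ and $\mathfrak g_{\mathbf{Com}}(V)$ are not finitely based. More precisely, for every $n\geq1$, any homogeneous basis of their identities has an element of degree $m$ with*
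$$n<m\leq n+\tfrac12(d+1)(d+2).$$

**Proof.** The two algebras have the same identities by lemma 1. Since $f_n$ is homogeneous, it is a consequence of the elements of the basis of degree at most $\deg f_n$. By theorem 8, these are not all of degree $\leq n$. $\square$

**Corollary 10.** *Let $M$ be a manifold of dimension $d\geq4$ with any connection. Give $\operatorname{Vect}(M)$ the product $\bullet$, and any family, possibly empty, of $C^\infty(M)$-multilinear operations of arities $\geq2$. The identities of this structure are not consequences of those of bounded degree.*

**Proof.** Let the added operations be zero on $B/J_n$. By lemma 1 and proposition 7, $B/J_n$ satisfies all the identities of $\operatorname{Vect}(M)$ of degree $\leq n$. It does not satisfy $f_n$, which holds in $\operatorname{Vect}(M)$ by proposition 4. $\square$

## 3. Growth and applications to operads

The algebra $B$ depends on $d$. We now show that a single subalgebra of $W_5$ prevents a finite basis in every variety of subexponential growth containing it.

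### 3.1 Triangular vector fields

We use coordinates $(s,t,x)$ on $\mathbb K\times\mathbb K\times\mathbb K^3$. Let $\mathfrak t$ be the space of fields
$$\big(\ell_1(s,t),\ \ell_2(s,t),\ A(s,t)x+m(s,t)\big),$$
where $\ell_1,\ell_2$ are affine functions, $A$ is a polynomial $3\times3$ matrix and $m$ is a polynomial vector. It is a subalgebra of $W_5$.

Let $T=\mathbb K\langle X,Y\rangle$ be the free unital associative algebra. We define two derivations of $T$ by
$$\delta X=Y-X^2,\qquad\delta Y=-YX,\qquad\delta'X=-XY,\qquad\delta'Y=-Y^2. \tag{3}$$
They commute: both composites send $X$ to $X^2Y+XYX-Y^2$, and $Y$ to $YXY+Y^2X$.

A *differential module* is a left $T$-module $U$ with commuting operators $\delta,\delta'$ satisfying the Leibniz rule. It defines an algebra $E(U)=\mathbb Ka\oplus\mathbb Kb\oplus U$: for $m\in U$,
$$a\bullet a=b,\qquad a\bullet m=Xm,\qquad b\bullet m=Ym,\qquad m\bullet a=\delta m,\qquad m\bullet b=\delta'm,$$
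and the other products of summands are zero.

For $i\geq0$, we put $y_i=YX^i$.

**Lemma 11.** *Let $S$ be a finite set of multilinear identities of $\mathfrak t$. There exists $N$ such that $E(T/I)$ satisfies $S$ for every ideal $I$ which is stable under $\delta,\delta'$ and contains the words $y_iy_jY$ with $i,j<N$.*

**Proof.** Let $X_0,Y_0\in M_3(\mathbb K)$. In $M_3(\mathbb K[[s,t]])$, put
$$\Psi=1+sX_0+tY_0,\qquad X=(X_0+sY_0)\Psi^{-1},\qquad Y=Y_0\Psi^{-1}.$$
These matrices satisfy (3) for $\delta=\partial_s+s\partial_t$ and $\delta'=\partial_t$. So $U_0=\mathbb K[[s,t]]^3$ is a differential module. By (3), the fields
$$a=(1,s,Xx),\qquad b=(0,1,Yx),\qquad(0,0,m)\quad(m\in U_0)$$
span a copy of $E(U_0)$. They are $(s,t)$-adic limits of elements of $\mathfrak t$, so $E(U_0)$ satisfies $S$.

Now let $U$ be any differential module. Evaluate $f\in S$ on arguments taken from $\{a,b\}\cup U$. If at least two are in $U$, the value is zero. If none is, it is zero too, as $\mathbb Ka\oplus\mathbb Kb$ is a subalgebra of $E(U_0)$. If exactly one argument $m$ is in $U$, the Leibniz rule writes the value as a finite sum
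$$\sum_{p,q}w_{pq}\,\delta^p\delta'^{\,q}m,$$
where the $w_{pq}\in T$ depend neither on $U$ nor on $m$.

This sum vanishes for all $m\in U_0$. On $U_0$, the operators $\delta,\delta'$ are the partial derivatives for the coordinates $(s,t-s^2/2)$, so the vectors $\delta^p\delta'^{\,q}m$ take arbitrary values at the origin. Hence $w_{pq}(X_0,Y_0)=0$ for all $X_0,Y_0$.

We claim that every word occurring in $w_{pq}$ has at least three letters $Y$. Index rows and columns by $0,1,2$, and take $X_0=\operatorname{diag}(\mu_0,\mu_1,\mu_2)$ and $Y_0=E_{01}+E_{12}$. For $k\leq2$, only the words with $k$ letters $Y$ contribute to the entry $(0,k)$. The word $X^{i_0}Y\cdots YX^{i_k}$ contributes $\mu_0^{i_0}\cdots\mu_k^{i_k}$. These monomials are linearly independent, which proves the claim.

So every such word has a factor $y_iy_jY$. Altogether only finitely many words occur, and we choose $N$ larger than their lengths. $\square$

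### 3.2 Exponential growth

We use the Golod–Shafarevich theorem, in the form due to Vinberg for non-homogeneous relations [GS, V]. The *order* of a non-zero associative polynomial is the least length of a word occurring in it.

*Consider a unital associative algebra with $r$ generators and, for each $m\geq2$, a finite number $r_m$ of defining relations of order $m$. Let $\mathfrak m$ be the ideal generated by the generators, and $h_m=\dim\mathfrak m^m/\mathfrak m^{m+1}$. If $1-r\tau+\sum r_m\tau^m<0$ for some $\tau\in(0,1)$, then $\sum h_m\tau^m$ diverges.*

**Theorem 12.** *Every finitely based variety $\mathcal V$ containing $\mathfrak t$, and in particular every one containing $W_5$, has exponential growth.*

**Proof.** Choose a finite multilinear basis $S$ of $\mathcal V$, and $N$ as in lemma 11.

*First step: an algebra of $\mathcal V$.* The subalgebra $\mathcal Y=\mathbb K\oplus YT$ is freely generated by the $y_i$, and is stable under $\delta,\delta'$. Let $J$ be its ideal generated by the elements
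$$\delta^p\delta'^{\,q}(y_iy_j),\qquad i,j<N,\quad p,q\geq0. \tag{4}$$
The ideal $I=TJYT$ of $T$ is stable under $\delta,\delta'$ and contains the required words. So $E(T/I)$ belongs to $\mathcal V$.

Since $T=\bigoplus_kX^k\mathcal Y$ and $YT=\bigoplus_i\mathcal Yy_i$, we have $I\cap\mathcal Y=\bigoplus_iJy_i$. Therefore the map
$$\mathcal Y/J\longrightarrow T/I,\qquad w\longmapsto wy_2=wYX^2 \tag{5}$$
is injective.

*Second step: growth of $\mathcal Y/J$.* Let $r>2$. Putting $y_i=0$ for $i\geq r$ gives a quotient of $\mathcal Y/J$ with $r$ generators, whose relations are the non-zero images of (4).

Give $X$ weight $1$ and $Y$ weight $2$. Then $\delta$ and $\delta'$ have weights $1$ and $2$, and each of the $r$ generators has weight at most $r+1$. The element (4) has weight $p+2q+i+j+4$. Each of its words has at least $q+2$ letters $Y$, that is, length at least $q+2$ in the generators of $\mathcal Y$. If its image has order $m$, it follows that $m\geq2$, $q<m$ and $p<m(r+1)$. Thus
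$$r_m\leq N^2m^2(r+1).$$
For $\tau=2/r$, this gives
$$1-r\tau+\sum_{m\geq2}r_m\tau^m=-1+O(N^2/r),$$
which is negative for large $r$. Fix such an $r$. Then $\limsup h_m^{1/m}\geq r/2>1$. The words of length $m$ in $y_0,\dots,y_{r-1}$ span a space of dimension at least $h_m$ in $\mathcal Y/J$.

*Third step: one generator.* In $E(T/I)$, take $c=a+1$, where $1\in T/I$. Then
$$c\bullet c=b+X,\qquad c\bullet(c\bullet c)=X^2.$$
On $T/I$, the operators $L_c$ and $L_{c\bullet c}$ are the left multiplications by $X$ and $Y$. So, for a word $w$ of weight $k$, the element $wYX^2$ is a monomial of degree $k+5$ in $c$. By the injectivity of (5),
$$\gamma_{\mathcal V}\big(m(r+1)+5\big)\geq h_m.$$
Hence $\mathcal V$ has exponential growth. $\square$

**Corollary 13.** *Let $D\geq5$. No finite set of identities of $W_5$ implies all the identities in one variable of $W_D$. In particular, no finite set of identities of $W_D$ does.*

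**Proof.** The variety defined by such a set would contain $W_5$, and would have subexponential growth by lemma 2. The second assertion follows from $W_5\subseteq W_D$. $\square$

### 3.3 Operads of finite-dimensional algebras

Let $C$ be a finite-dimensional space with finitely many multilinear operations of arities $\geq2$. The *operad of $C$* is the suboperad $\mathbf P$ of its endomorphism operad generated by these operations. We say that $C$ is *nilpotent* if $\mathbf P(n)=0$ for all large $n$.

**Theorem 14.** *If $C$ is not nilpotent and $\dim V\geq\dim C+5$, then $\mathfrak g_{\mathbf P}(V)$ is not finitely based.*

**Proof.** Put $k=\dim C$ and $n=\dim V$. Taking coinvariants of a finite group is exact in characteristic zero, so $F_{\mathbf P}(V)$ embeds in the space of polynomial maps $C^n\to C$. By the Leibniz rule, this identifies $\mathfrak g_{\mathbf P}(V)$ with the subalgebra of $W_{nk}$ formed by the vector fields on $C^n$ whose $n$ components belong to $F_{\mathbf P}(V)$. By lemma 2, its variety has subexponential growth.

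By theorem 12, it is now enough to show that $\mathfrak t$ satisfies the identities of $\mathfrak g_{\mathbf P}(V)$. This can be checked after extending scalars, so we assume that $\mathbb K$ is algebraically closed.

The operators
$$m\longmapsto p(c_1,\dots,c_l,m),\qquad l\geq1,\quad p\in\mathbf P(l+1),\quad c_i\in C,$$
form a multiplicative semigroup. Suppose that all are nilpotent. By Levitzki's theorem, a semigroup of nilpotent matrices is simultaneously strictly triangularizable, so all products of $k$ of them vanish. A composite of the basic operations with sufficiently large arity has a leaf at depth at least $k$, and is therefore zero. This contradicts the hypothesis on $C$.

So one of these operators has a non-zero eigenvalue. Rescaling $p$, we obtain
$$p(c_1,\dots,c_l,m)=m,\qquad m\neq0.$$
In particular $c_1\neq0$. Let $b_1,\dots,b_k$ be a basis of $C$. Consider the five-dimensional affine subspace $\Pi\subseteq C^n$ formed by the points
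$$(b_1,\dots,b_k,\ sc_1,\ tc_1,\ x_1m,\ x_2m,\ x_3m,\ 0,\dots,0).$$
As $\Pi$ is affine, the fields of $\mathfrak g_{\mathbf P}(V)$ tangent to $\Pi$ form a subalgebra, and restriction is a morphism from this subalgebra to $W_5$.

The restrictions to $\Pi$ of the elements of $F_{\mathbf P}(V)$ form a $\mathbf P$-algebra of maps $\Pi\to C$. It contains all constant maps, together with $sc_1$, $tc_1$ and the $x_jm$. For any scalar function $\varphi$,
$$p(sc_1,c_2,\dots,c_l,\varphi m)=s\varphi\,m,\qquad p(tc_1,c_2,\dots,c_l,\varphi m)=t\varphi\,m.$$
So it contains $\ell(s,t)c_1$ for every affine $\ell$, and both $g(s,t)m$ and $g(s,t)x_jm$ for every polynomial $g$. Choose such maps as components $k+1,\dots,k+5$ of a field, and zero as the other components. This shows that the image of the restriction morphism contains $\mathfrak t$. $\square$

**Examples.** Theorem 14 applies to matrix algebras, the octonions, the Albert algebra, and every finite-dimensional non-nilpotent Lie algebra.

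## 4. Summary

1. The identities of $W_1$ have a finite basis. Those of $W_d$ have none if $d\geq4$. The cases $d=2,3$ remain open.
2. In dimension at least $4$, no connection is finitely based, with or without its torsion and curvature.
3. No variety of subexponential growth containing $W_5$ is finitely based.
4. The pre-Lie algebra associated to the operad of a finite-dimensional, non-nilpotent algebra $C$, with at least $\dim C+5$ colors, is not finitely based.
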